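\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{Selfish behavior under heavy demand:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the price of anarchy of non-atomic congestion games
with many users. Wu, M\"ohring and Xu \cite{WMX} proved that it tends to $1$
as the total user volume $T$ grows, for arbitrary polynomial price functions
and an arbitrary distribution of the users over the groups. Their proof
decomposes the game inductively into limit games along nested subsequences.
We give a self-contained proof of about one page that uses no limit games,
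subsequences or induction. It weights every resource and every group by its
degree plus one, and adds up the equilibrium inequalities of the groups with
these weights. For polynomials of degree at most $D$, it also yields the
uniform bound $1+O(T^{-1/(D(D+1))})$, see Theorem~\ref{thm:poly}. The same
argument applies to all regularly varying price functions, see
Theorem~\ref{thm:rv}.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Rush hour congestion costs the inhabitants of large cities much time and
money. Part of this loss is unavoidable, since many people share few roads.
Another part arises because drivers choose their routes without regard to the
delay they cause to others. Route guidance and tolls that redistribute a
given traffic can recover only the second part. One would therefore like to
know how large it is when traffic is heavy.

\subsection{The static model}

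The usual framework for this question is the \emph{non-atomic congestion
game} (NCG). Its users are infinitesimal and belong to finitely many groups.
Each user selects one of the strategies of his or her group, strategies
consume resources, and the price of a resource rises with its consumption. In
a road network, the groups are origin-destination pairs, the strategies are
paths, and the prices are travel times on the streets. Polynomial prices, such
as the BPR functions \cite{BPR}, are the standard choice. We allow their
degrees to differ from one resource to another.

\subsection{Selfish user behavior}

When all users minimize their own cost, the outcome is a \emph{Wardrop
equilibrium} \cite{Wardrop}. A central planner would instead choose a
\emph{system optimum}, which minimizes the cost of all users together. The
quotient of the two costs is the \emph{price of anarchy} (PoA) \cite{KP}. A
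PoA close to $1$ means that central planning has little to offer.

\subsection{The state of the art}

The classical results bound the PoA in the worst case. The bound is $4/3$ for
affine prices \cite{RT} and grows without limit with the degree of the
polynomials \cite{Roughgarden}. Correa et al.\ \cite{CSS} gave short proofs
of such bounds from the variational inequality for equilibria.

Colini-Baldeschi et al.\ \cite{CCS,CCMS17,CCMS20} began the theoretical
study of the PoA of a fixed game whose total user volume $T$ tends to
infinity. They proved convergence to $1$ when the prices can be compared with
one regularly varying benchmark function, and the groups whose cost grows
like this benchmark keep a non-vanishing share of the users. For polynomial
prices and fixed shares, they also obtained convergence rates.

Wu, M\"ohring and Xu \cite[Theorem~2]{WMX} removed the condition on the shares
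for polynomial prices. The difficulty is that a group with a vanishing share
of the users may still pay a large share of the cost, so that no single
rescaling of the game captures all groups. They overcame it with an
\emph{asymptotic decomposition}. This technique splits off one class of
groups at a time, passes to a subsequence, and shows that the class is either
negligible or described by a limit game of its own. System optima are treated
alongside, as equilibria for the marginal prices.

Wu et al.\ \cite{WMCX} extended the theorem to all regularly varying prices,
again by asymptotic decomposition, and the technique was later carried over
to atomic games \cite{WMRX}. We know of no earlier proof for arbitrary user
volumes that avoids it.

\subsection{Our main result}

We prove the theorem of \cite{WMX} by a direct estimate, see
Theorem~\ref{thm:poly}. Give each resource and each group a weight equal to
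its degree plus one, and let $M$ be, essentially, the total equilibrium cost.
Then a resource or group of weight $w$ has
\[
\text{volume } O(M^{1/w})\qquad\text{and}\qquad\text{price } O(M^{1-1/w}).
\]
Hence a volume belonging to a larger weight, multiplied by a price belonging
to a smaller weight, is $o(M)$. It turns out that only such products obstruct
the classical argument for monomials of a common degree.

The estimate holds for each user volume vector separately, and so gives a
convergence rate that is uniform in the shares of the groups. We have not
found such a rate in the literature for polynomials of different degrees.
Small changes give the extension of \cite{WMCX} to regularly varying prices,
see Theorem~\ref{thm:rv}.

The two convergence statements are thus due to \cite{WMX,WMCX}, as is the
insight that groups of different degrees hardly interact in the limit. The
degree of a group comes from \cite{CCMS17}. Our contribution is the proof and
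the uniform rate.

\subsection{The structure of the paper}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} recalls
the classical argument and states the results, and
Section~\ref{sec:conclusion} concludes. The proofs are in the Appendix. That
of Theorem~\ref{thm:poly} can be read directly after Section~\ref{sec:model}.

\section{The Model}\label{sec:model}

We use the model of \cite{WMX}. An NCG $\Gamma$ has the following data.
\begin{itemize}
\item A finite set $\K$ of groups and a finite set $A$ of resources.
\item Pairwise disjoint, finite, non-empty strategy sets $\S_k$, $k\in\K$,
with union $\S$.
\item Constants $r(a,s)\ge 0$, the amount of resource $a$ consumed per unit
of users of strategy $s$. We say that $s$ \emph{uses} $a$ if $r(a,s)>0$, and
write $A_s$ for the set of resources used by $s$.
\item Continuous, non-decreasing price functions
$\tau_a:[0,\infty)\to[0,\infty)$, $a\in A$.
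\end{itemize}
As in \cite{WMX}, no strategy is free, i.e.,
$\sum_{a\in A}r(a,s)\tau_a(x)\not\equiv 0$ for every $s\in\S$. Resources with
$\tau_a\equiv0$ affect no cost, and we delete them. Every $A_s$ is still
non-empty afterwards.

Let $d=(d_k)_{k\in\K}$ be a non-negative \emph{user volume vector} with total
volume $T(d)=\sum_k d_k$. A \emph{profile} is a non-negative vector
$f=(f_s)_{s\in\S}$ with $\sum_{s\in\S_k}f_s=d_k$ for all $k$. The consumption
of resource $a$, the cost of strategy $s$ and the total cost are
\[
f_a=\sum_{s\in\S}r(a,s)f_s,\qquad
\tau_s(f)=\sum_{a\in A_s}r(a,s)\tau_a(f_a),\qquad
C(f)=\sum_{a\in A}f_a\tau_a(f_a).
\]

A profile $f^*$ that minimizes $C$ is a \emph{system optimum} (SO). A profile
$\tf$ is a Wardrop or \emph{Nash equilibrium} (NE) if, for all $k\in\K$ and
$s\in\S_k$,
\begin{equation}\label{eq:NE}
\tf_s>0\quad\Longrightarrow\quad
\tau_s(\tf)=L_k:=\min_{s'\in\S_k}\tau_{s'}(\tf).
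\end{equation}
It follows that
\begin{equation}\label{eq:VI}
\sum_{s\in\S_k}\tau_s(\tf)\,(\tf_s-f^*_s)\le L_kd_k-L_kd_k=0
\qquad\text{for each }k\in\K.
\end{equation}
NE profiles exist and all have the same cost \cite{BMW,Smith}. We put
\[
\PoA(d)=C(\tf)/C(f^*).
\]
The denominator is positive for large $T(d)$. Using average costs, as
\cite{WMX} does, gives the same quotient.

Throughout, constants hidden in $O(\cdot)$ may depend on $\Gamma$, but not on
$d$ or on the profiles. The notation $X\le O(Y)$ bounds $X$ from above only.

\section{Selfish behavior under heavy demand: a direct analysis}
\label{sec:results}

\subsection{Well designed games}

The following terminology is that of \cite{WMX,WMCX}.

\begin{definition}
An NCG is \emph{well designed} if $\PoA(d)=1$ whenever $T(d)>0$. It is
\emph{asymptotically well designed} if $\PoA(d^{(n)})\to1$ for every sequence
of user volume vectors with $T(d^{(n)})\to\infty$.
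\end{definition}

Games whose prices $\tau_a(x)=b_ax^{w-1}$ are monomials of a common degree
are well designed, a fact that goes back to Dafermos and Sparrow \cite{DS}.
Indeed, $C$ is then $w$ times the potential $\sum_a\int_0^{f_a}\tau_a$ of
Beckmann et al.\ \cite{BMW}, and so
\begin{equation}\label{eq:classical}
C(\tf)-C(f^*)=\sum_{a\in A}w\int_{f^*_a}^{\tf_a}\tau_a(t)\,dt
\le\sum_{a\in A}w\,\tau_a(\tf_a)(\tf_a-f^*_a)\le0.
\end{equation}
The first inequality is the monotonicity of $\tau_a$. The second is the
variational inequality \cite{Smith}, i.e., the sum of \eqref{eq:VI} over all
groups.

\subsection{Weighting by degree: a short proof for polynomial price
functions}

When the degrees differ, the factor $w$ in \eqref{eq:classical} becomes a
weight $w_a$ that depends on the resource, and the last inequality may fail.
The inequalities \eqref{eq:VI}, on the other hand, can be added up with any
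positive weights $w_k$ that depend only on the group. We choose the $w_k$ so
that replacing $w_a$ by $w_k$ costs only a lower order term. This gives the
main theorem of \cite{WMX}, together with a rate.

\begin{thm}\label{thm:poly}
Let the price functions of an NCG $\Gamma$ be polynomials that are
non-negative and non-decreasing on $[0,\infty)$. Then $\Gamma$ is
asymptotically well designed. More precisely, if all degrees are at most $D$,
where $D\ge1$ is an integer, then
\[
\PoA(d)=1+O\big(T(d)^{-1/(D(D+1))}\big)\qquad\text{as }T(d)\to\infty,
\]
uniformly over all user volume vectors $d$.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

Negative coefficients, constant prices and groups of volume zero are all
allowed. Theorem~2 of \cite{WMX} also calls $\Gamma$ \emph{asymptotically
decomposable}. This means that the groups admit a partition
$\K_0,\dots,\K_t$ with $t\ge0$ such that, for each $m\le t$, the quotient of
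the NE cost and the SO cost of $\K_0\cup\dots\cup\K_m$ tends to $1$. By
Theorem~\ref{thm:poly}, this holds already for $t=0$ and $\K_0=\K$. We do not
need the finer partition constructed in \cite{WMX}.

The exponent in Theorem~\ref{thm:poly} cannot be improved beyond $1/D^2$. To
see this, we add a cheap but large group to a two-link network of the kind
studied in \cite{CCMS20}.

\begin{example}\label{ex:rate}
Let $D\ge2$, and let every strategy consume one unit of a resource of its
own. Group~1 has volume $n^D$ and one strategy, of price $1$. Group~2 has
volume $n$ and two strategies, of prices $x^{D-1}$ and $x^D$. The NE volume
$u$ on the last strategy solves $u^D=(n-u)^{D-1}$, so $u\sim n^{1-1/D}$ as
$n\to\infty$. For fixed $\theta\in(0,1]$, the profile with volume $\theta u$
on that strategy has total cost
\[
n^D+(n-\theta u)^D+(\theta u)^{D+1}
=2n^D-\big(D\theta-\theta^{D+1}+o(1)\big)\,n^{D-1/D}.
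\]
The function $D\theta-\theta^{D+1}$ has derivative $-1$ at $\theta=1$. Hence
some $\theta<1$ improves on the NE by $\Omega(n^{D-1/D})$. Since
$T(d)\sim n^D$, we obtain $\PoA(d)=1+\Omega(T(d)^{-1/D^2})$.
\end{example}

\subsection{An extension to regularly varying price functions}

A price function $\tau$ is \emph{regularly varying} if it is positive for
large arguments and $\lim_{t\to\infty}\tau(tx)/\tau(t)$ exists in
$(0,\infty)$ for every $x>0$. This limit is multiplicative and non-decreasing
in $x$. It therefore equals $x^\rho$ for some $\rho\ge0$, the \emph{index} of
$\tau$.

The proof of Theorem~\ref{thm:poly} uses two analytic properties of
polynomials, and both persist in a slightly weaker form. They are standard
facts of Karamata's theory \cite{BGT}, which we reprove for completeness.

\begin{lma}\label{lma:rv}
Let $\tau$ be a regularly varying price function of index $\rho$, and put
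$w=\rho+1$.
\begin{itemize}
\item[a)] Fix $\epsilon>0$. If $M\ge1$ and $x\tau(x)\le M$, then
$x=O(M^{1/w+\epsilon})$ and $\tau(x)=O(M^{1-1/w+\epsilon})$, with constants
depending only on $\tau$ and $\epsilon$.
\item[b)] For every $\eta>0$ there is a constant $B$ such that
\[
\Big|x\tau(x)-w\int_0^x\tau(t)\,dt\Big|\le\eta\,x\tau(x)+B
\qquad\text{for all }x\ge0.
\]
\end{itemize}
\end{lma}
\begin{proof}
See the Appendix.
\end{proof}

\begin{thm}[See also \cite{WMCX}]\label{thm:rv}
Every NCG with regularly varying price functions is asymptotically well
designed.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

Theorem~\ref{thm:rv} contains the two extensions in \cite{WMX}. Theorem~3
there assumes regular variation together with convexity, differentiability
and mutual comparability of the prices. Theorem~4 there assumes, among other
things, that each $x\tau_a'(x)/\tau_a(x)$ has a finite limit. This implies
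regular variation, by the mean value theorem for $u\mapsto\log\tau_a(e^u)$.

\section{Conclusion}\label{sec:conclusion}

We have derived the convergence of the PoA under heavy demand from one
weighted sum of equilibrium inequalities. Measuring volumes and prices against
the total cost, rather than against the total user volume, lets us treat all
groups at once. Of the system optimum we use only that it is feasible and no
more expensive than the equilibrium.

For polynomials of degree at most $D\ge2$, Theorem~\ref{thm:poly} and
Example~\ref{ex:rate} place the best uniform exponent of convergence between
$1/(D(D+1))$ and $1/D^2$. We leave its exact value open.

\section*{Appendix}

\subsection*{Proof of Theorem \ref{thm:poly}}

\begin{proof}
Define the weights of the resources and of the groups by
\[
w_a=1+\deg\tau_a,\qquad w_k=\min_{s\in\S_k}\,\max_{a\in A_s}\,w_a.
\]
They lie in $\{1,\dots,D+1\}$, so the reciprocals of two different weights
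differ by at least $\delta:=1/(D(D+1))$. Fix $d$, an NE profile $\tf$ and an
SO profile $f^*$, and put $M=1+C(\tf)$.

\medskip\noindent\textbf{Step 1: bound volumes and prices.}
Let $f\in\{\tf,f^*\}$. Then $f_a\tau_a(f_a)\le C(f)\le M$ for each $a$. Since
$\tau_a(x)=\Theta(x^{w_a-1})$ as $x\to\infty$, and $M\ge1$, we get
\begin{equation}\label{eq:resource}
f_a=O(M^{1/w_a}),\qquad \tau_a(f_a)=O(M^{1-1/w_a}).
\end{equation}
As $r(a,s)f_s\le f_a$, also $f_s=O(M^{1/w_a})$ for every $a\in A_s$. Now
every strategy of group $k$ uses a resource of weight at least $w_k$, and
some strategy of group $k$ uses only resources of weight at most $w_k$. These
two facts give, respectively,
\begin{equation}\label{eq:group}
d_k=O(M^{1/w_k}),\qquad L_k=O(M^{1-1/w_k}).
\end{equation}

\medskip\noindent\textbf{Step 2: exchange the weights.}
Expanding $\tf_a-f^*_a$ over the strategies and writing $w_a=w_k+(w_a-w_k)$
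yields
\[
\sum_{a\in A}w_a\tau_a(\tf_a)(\tf_a-f^*_a)
=\sum_{k\in\K}w_k\sum_{s\in\S_k}\tau_s(\tf)(\tf_s-f^*_s)
+\sum_{s\in\S}\sum_{a\in A_s}E_{a,s},
\]
where, for $s\in\S_k$,
\[
E_{a,s}=(w_a-w_k)\,r(a,s)\,\tau_a(\tf_a)\,(\tf_s-f^*_s).
\]
The first sum on the right is at most $0$ by \eqref{eq:VI}. If $w_a=w_k$,
then $E_{a,s}=0$. If $w_a<w_k$, then $|\tf_s-f^*_s|\le d_k$ and Step~1 give
\[
E_{a,s}\le(w_k-w_a)\,r(a,s)\,\tau_a(\tf_a)\,d_k=O(M^{1-1/w_a+1/w_k}).
\]
If $w_a>w_k$, then $r(a,s)\tau_a(\tf_a)\le\tau_s(\tf)$, \eqref{eq:NE} and
Step~1 give
\[
E_{a,s}\le(w_a-w_k)\,\tau_s(\tf)\,\tf_s=(w_a-w_k)\,L_k\,\tf_s
=O(M^{1-1/w_k+1/w_a}).
\]
Both exponents are at most $1-\delta$. Hence
\begin{equation}\label{eq:weighted}
\sum_{a\in A}w_a\tau_a(\tf_a)(\tf_a-f^*_a)\le O(M^{1-\delta}).
\end{equation}

\medskip\noindent\textbf{Step 3: compare the costs.}
Put $e_a(x)=x\tau_a(x)-w_a\int_0^x\tau_a(t)\,dt$. Since $\tau_a$ is
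non-decreasing, $\int_y^x\tau_a(t)\,dt\le\tau_a(x)(x-y)$ for all $x,y\ge0$.
Thus
\begin{equation}\label{eq:compare}
C(\tf)-C(f^*)\le\sum_{a\in A}w_a\tau_a(\tf_a)(\tf_a-f^*_a)
+\sum_{a\in A}\big(e_a(\tf_a)-e_a(f^*_a)\big).
\end{equation}
The leading terms in $e_a$ cancel, so $e_a$ is a polynomial of degree at most
$w_a-1$. By \eqref{eq:resource} and $1/w_a\ge\delta$, both $|e_a(\tf_a)|$ and
$|e_a(f^*_a)|$ are $O(M^{1-\delta})$. With \eqref{eq:weighted}, we obtain
$C(\tf)-C(f^*)=O(M^{1-\delta})$.

Finally, $T(d)=O(M)$ by \eqref{eq:group}, and $C(\tf)=M-1$. Therefore, as
$T(d)\to\infty$,
\[
0\le1-\frac1{\PoA(d)}=\frac{C(\tf)-C(f^*)}{M-1}
=O(M^{-\delta})=O\big(T(d)^{-\delta}\big).\qedhere
\]
\end{proof}

\subsection*{Proof of Lemma \ref{lma:rv}}

\begin{proof}
\textbf{Proof of a).} The increments $\log\tau(2^{j+1})-\log\tau(2^j)$ tend
to $\rho\log2$. Averaging them and using monotonicity between powers of $2$
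gives $\log\tau(x)/\log x\to\rho$. So $h(x):=x\tau(x)$ tends to infinity, and
\[
\frac{\log x}{\log h(x)}\to\frac1w,\qquad
\frac{\log\tau(x)}{\log h(x)}\to1-\frac1w.
\]
Hence $x\le h(x)^{1/w+\epsilon}$ and $\tau(x)\le h(x)^{1-1/w+\epsilon}$ for
all $x$ beyond some $x_0$. For $x\le x_0$, both $x$ and $\tau(x)$ are bounded,
which suffices because $M\ge1$.

\textbf{Proof of b).} We have $0\le\tau(ux)/\tau(x)\le1$ for $u\in[0,1]$ and
large $x$. By dominated convergence,
\[
\frac{1}{x\tau(x)}\int_0^x\tau(t)\,dt=\int_0^1\frac{\tau(ux)}{\tau(x)}\,du
\longrightarrow\int_0^1u^\rho\,du=\frac1w.
\]
So the inequality holds with $B=0$ for large $x$. The remaining $x$ form a
bounded interval, on which the left side is bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:rv}}

\begin{proof}
Let $w_a$ be the index of $\tau_a$ plus one, and define $w_k$, $M$, $E_{a,s}$
and $e_a$ as in the proof of Theorem~\ref{thm:poly}. There are finitely many
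weights, so we can choose $\delta>0$ such that the reciprocals of different
weights differ by at least $\delta$. Put $\epsilon=\delta/3$.

By Lemma~\ref{lma:rv}~a), the bounds \eqref{eq:resource} hold with an extra
factor $M^\epsilon$, and hence so do the other bounds of Step~1. In
particular, $T(d)=O(M^{1+\epsilon})$, so $M\to\infty$ as $T(d)\to\infty$.
Each estimate of $E_{a,s}$ in Step~2 multiplies two of these bounds.
Therefore
\[
\sum_{a\in A}w_a\tau_a(\tf_a)(\tf_a-f^*_a)
\le O(M^{1-\delta+2\epsilon})=O(M^{1-\epsilon}).
\]

Inequality \eqref{eq:compare} used only monotonicity and remains valid. Fix
$\eta>0$. By Lemma~\ref{lma:rv}~b), there is a constant $B_\eta$, independent
of $d$, with
\[
\sum_{a\in A}|e_a(f_a)|\le\eta\,C(f)+B_\eta\le\eta M+B_\eta
\qquad\text{for }f\in\{\tf,f^*\}.
\]
Thus $C(\tf)-C(f^*)\le O(M^{1-\epsilon})+2\eta M+2B_\eta$. Dividing by
$C(\tf)=M-1$ gives
\[
\limsup_{T(d)\to\infty}\Big(1-\frac1{\PoA(d)}\Big)\le2\eta.
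\]
Since $\eta$ was arbitrary and $\PoA(d)\ge1$, the PoA tends to $1$.
\end{proof}

\end{document}
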